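\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of Peluse's theorem]{A short proof of Peluse's polynomial Szemer\'edi theorem in finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peluse proved that if $P_1,\dots,P_m\in\Z[y]$ are linearly independent and vanish at $0$, then every subset of a finite field of large characteristic contains the expected number of progressions $x,x+P_1(y),\dots,x+P_m(y)$, up to a power-saving error. We give a short, self-contained proof whose only analytic tools are the Cauchy--Schwarz inequality and Parseval's identity. A finitary disjointness lemma takes the place of Gowers norms and degree lowering.
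\end{abstract}

\maketitle

\section{Introduction}
Fix $P_1,\dots,P_m$ in $\Z[y]_0$, the set of integer polynomials that vanish at $0$. When $S$ is $[N]:=\{1,\dots,N\}$ or $\F_q$, write $r_{P_1,\dots,P_m}(S)$ for the maximum of $|A|$ over all $A\subset S$ that are free of progressions
\[
x,\ x+P_1(y),\ \dots,\ x+P_m(y)\qquad(y\neq0).
\]
The estimate $r_{P_1,\dots,P_m}([N])=o(N)$ is due to Szemer\'edi~\cite{Sz} for linear polynomials and to Bergelson and Leibman~\cite{BL} in general.

Over finite fields, linear independence of the polynomials brings a power saving. The first such result was the bound $r_{y,y^2}(\F_p)\ll p^{14/15}$ of Bourgain and Chang~\cite{BC}. Peluse~\cite{P1} treated every independent pair $P_1,P_2$, and Dong, Li, and Sawin~\cite{DLS} improved her exponent. Peluse then settled the case of progressions of any length.

\begin{theorem}[{\cite[Theorem 1.1]{P2}}]\label{main2}
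To any $P_1,\dots,P_m\in\Z[y]_0$ that are linearly independent over $\Q$ correspond $c,\gamma>0$ with the following property. If $\F_q$ has characteristic at least $c$, then each $A\subset\F_q$ satisfies
\[
\#\{(x,y)\in\F_q^2:x,x+P_1(y),\dots,x+P_m(y)\in A\}=\frac{|A|^{m+1}}{q^{m-1}}+O(q^{2-(m+1)\gamma}),
\]
and $r_{P_1,\dots,P_m}(\F_q)\ll q^{1-\gamma}$. The implied constants depend only on $P_1,\dots,P_m$.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{main2}. The earlier proofs known to us share one plan. First, PET induction bounds the count in terms of a Gowers $U^s$-norm. Then $s$ is reduced step by step, in a process called degree lowering. Each step passes to a dual function, moves $s-2$ multiplicative derivatives inside the average defining it, applies the $U^2$-inverse theorem for every choice of the derivatives, and uses an inductive hypothesis to recover a $U^{s-1}$-norm. In~\cite{P2} the dual function is reached through the Hahn--Banach theorem, which later versions, following Peluse and Prendiville~\cite{PP}, avoid. Streamlined or more general arguments of this kind were given by Kuca~\cite{K1,K2}, Bergelson and Best~\cite{BB}, He and Shao~\cite{HS}, and, in ergodic theory, Frantzikinakis~\cite{Fr}. See also the surveys~\cite{K3,P3}.

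Our proof has no Gowers norms, and so no degree to lower. In particular it needs no iterated derivatives, no inverse theorem, and no Hahn--Banach decomposition. We do keep PET induction, but only until the polynomials become linear, and we prove what we need of it in full. No result from the papers above is assumed, and neither is the Weil bound. As in~\cite{P2}, the resulting $\gamma$ is very small.

Here is the idea. Put $F(x,y):=\prod_{i=1}^mf_i(x+P_i(y))$, where the $f_i$ are bounded, and let $F^\circ(x)$ be the dual function $\E_yF(x,y)$ minus its mean. The goal is to show that $F^\circ$ is small. We consider the set of all such $F$ at once. This set is closed under multiplication, conjugation, and translation in $x$. Our key lemma says that, for \emph{any} set of bounded functions with these closure properties, if no $F^\circ$ correlates with a character, then no $F^\circ$ correlates with a linear average
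\[
\E_z\,g_1(x+a_1z)\cdots g_s(x+a_sz)\qquad(a_1,\dots,a_s\neq0).
\]
To prove this, we delete the few large frequencies of $F$ in the variable $x$, \emph{before} averaging over $y$. This hardly changes $F^\circ$, and it leaves a function $H$ that is nearly orthogonal to most of its translates. Cauchy--Schwarz then removes $g_s$ and replaces $H$ by its products with its translates. By induction on $s$ these products may be replaced by their means, which are small.

PET induction extends the conclusion from linear to polynomial averages. But $\E_yF(x,y)$ is itself a polynomial average, so $F^\circ$ does not correlate with itself and must be small. In this way the functions in the count can be traded for characters one at a time, until only an exponential sum remains.

Several ingredients are borrowed. PET induction is due to Bergelson~\cite{B}; see also~\cite{BL} and, for a quantitative form, \cite{Pr}. Trading functions for characters is Peluse's idea~\cite{P2}, and we arrange it as in~\cite{Fr,K1}. Testing a dual function against itself comes from~\cite{PP}, and our use of Cauchy--Schwarz with $y$ held fixed is akin to a single step of~\cite[Lemma 5.1]{P2}. The Weil bound was already avoided in~\cite{BB}. What appears to be new is the key lemma and its use in place of degree lowering. It is a finitary relative of two classical facts: Furstenberg's theorem that weakly mixing systems are disjoint from distal ones~\cite{Fu1}, and Berg's theorem that disjointness from a distal system is decided by Kronecker factors~\cite{Be1,Be2} (see also~\cite{MRR}). Its proof combines the Koopman--von Neumann splitting with the familiar induction showing that weak mixing implies weak mixing of all orders~\cite{B,Fu2}.

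Section~\ref{prelims} fixes notation, reduces Theorem~\ref{main2} to a statement suited to induction (Theorem~\ref{main}), and proves two preparatory propositions. Section~\ref{base} contains the base case. In Section~\ref{pf} we state the key lemma, Lemma~\ref{key}, and use it to carry out the inductive step. The lemma is proved in Section~\ref{lemmas}.

\section{Preliminaries}\label{prelims}
\subsection{Definitions and notation}
From now on $m,d\in\N$ are fixed and $\F_q$ has characteristic greater than $d$. Implied constants depend only on $m$ and $d$, unless a subscript says otherwise. The symbol $\E_x$ denotes the average over $x\in\F_q$, and $\E f$ is the average of $f$ over its whole domain. A complex-valued function is \textit{$1$-bounded} if its modulus never exceeds $1$. For $f:\F_q\to\C$ and an additive character $\psi$ of $\F_q$, we put $\hat f(\psi):=\E_xf(x)\overline{\psi(x)}$. Parseval's identity then reads $\sum_\psi|\hat f(\psi)|^2=\E|f|^2=:\|f\|_{L^2}^2$.

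For $F:\F_q^2\to\C$, we write $F_y(x):=F(x,y)$ and $T_hF(x,y):=F(x+h,y)$, and we set
\[
F^\circ(x):=\E_yF(x,y)-\E F.
\]
Thus $F^\circ$ has mean zero and depends linearly on $F$.

A \textit{family} is a set $\cQ\subset\F_q[z]$ that contains the zero polynomial and whose members have zero constant term and degree at most $d$. It is \textit{linear} if all of its members have degree at most $1$. For $u:\F_q\to\C$, define the seminorm
\[
\|u\|_{\cQ}:=\sup\Big|\E_{x,z}\prod_{Q\in\cQ}g_Q(x+Q(z))\Big|,
\]
where $g_0=u$ and the $g_Q$ with $Q\neq0$ range over all $1$-bounded functions on $\F_q$.

\subsection{Counting progressions}
Given $P_1,\dots,P_m\in\F_q[y]$, set $P_0:=0$ and
\[
\Lambda(f_0,\dots,f_m):=\E_{x,y}\prod_{i=0}^mf_i(x+P_i(y)).
\]
We will prove the following by induction on $k$, the number of unrestricted functions.

\begin{theorem}\label{main}
For each $0\leq k\leq m+1$ there is $\gamma_k=\gamma_k(m,d)\in(0,1]$ with the following property. Suppose that $P_1,\dots,P_m\in\F_q[y]$ are linearly independent over $\F_q$, vanish at $0$, and have degree at most $d$. If $f_0,\dots,f_m$ are $1$-bounded and $f_i$ is a constant multiple of an additive character for every $i\geq k$, then
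\[
\Lambda(f_0,\dots,f_m)=\prod_{i=0}^m\E f_i+O(q^{-\gamma_k}).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main2}, given Theorem~\ref{main}]
Let $d:=\max_i\deg P_i$. Take $c$ larger than $d$ and larger than the absolute value of some nonzero $m\times m$ minor of the coefficient matrix of $P_1,\dots,P_m$. Then the $P_i$ remain independent over $\F_q$. The counting formula, with $\gamma:=\gamma_{m+1}/(m+1)$, is the case $k=m+1$, $f_0=\dots=f_m=1_A$ of Theorem~\ref{main}. If $A$ has no progression with $y\neq0$, then the count is at most $q\leq q^{2-(m+1)\gamma}$. Hence $|A|^{m+1}\ll q^{(m+1)(1-\gamma)}$.
\end{proof}

Next we record an inequality that will be used twice. Let $R$ be a nonzero member of a family $\cQ$. For $Q\in\cQ\setminus\{R\}$ and $h\in\F_q$, put
\[
b_{Q,h}:=(Q-R)(h)\quad\text{and}\quad Q^h(z):=R(z)+(Q-R)(z+h)-b_{Q,h},
\]
so that $Q^h(0)=0$. For any functions $g_Q:\F_q\to\C$ such that $g_R$ is $1$-bounded,
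\begin{equation}\label{cs}
\Big|\E_{x,z}\prod_{Q\in\cQ}g_Q(x+Q(z))\Big|^2\leq\E_h\E_{x,z}\prod_{Q\neq R}g_Q(x+Q(z))\overline{g_Q(x+Q^h(z)+b_{Q,h})}.
\end{equation}
Indeed, the substitution $x\mapsto x-R(z)$ and Cauchy--Schwarz in $x$ bound the left side by $\E_x|\E_z\prod_{Q\neq R}g_Q(x+(Q-R)(z))|^2$. Expanding the square with variables $z$ and $z+h$, and undoing the substitution, gives the right side.

If $Q-R$ has leading term $az^j$, then:
\begin{enumerate}[(a)]
\item $Q^h-R$ also has leading term $az^j$;
\item if $j=1$, then $Q^h=Q$;
\item if $j\geq2$, then $Q^h=0$ for at most one $h$, because the coefficient of $z^{j-1}$ in $Q^h-Q$ is $jah$, and $ja\neq0$.
\end{enumerate}

The first use of~\eqref{cs} is PET induction, which reduces any family to a linear one.

\begin{proposition}\label{PET}
For each $n\in\N$ there is $\ell=\ell(n,d)\in\N$ such that, for every family $\cQ$ with $|\cQ|\leq n$ and every $1$-bounded $u$, some linear family $\cL$ with $|\cL|\leq2^\ell n$ satisfies
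\[
\|u\|_{\cQ}^{2^\ell}\ll_{n,d}\|u\|_{\cL}+q^{-1}.
\]
\end{proposition}
\begin{proof}
Suppose that $\cQ$ is not linear, and let $R\in\cQ$ have maximal degree. Consider the families $\cQ_h:=\{Q,Q^h:Q\in\cQ\setminus\{R\}\}$. As $\deg R\geq2$, (b) and (c) show that, outside a set of at most $|\cQ|$ values of $h$, none of the $Q^h$ is zero. For such $h$, when $g_0=u$ and the other $g_Q$ are $1$-bounded, the average over $x,z$ on the right of~\eqref{cs} has modulus at most $\|u\|_{\cQ_h}$. To see this, multiply together any factors attached to the same polynomial. For the exceptional $h$ the modulus is at most $1$. So one of the families $\cQ'=\cQ_h$ satisfies
\begin{equation}\label{step}
\|u\|_{\cQ}^2\leq\|u\|_{\cQ'}+|\cQ|/q\quad\text{and}\quad|\cQ'|\leq2|\cQ|.
\end{equation}
If $\cQ'$ is linear, we stop. Otherwise we choose, among the members of $\cQ'$ of maximal degree, an $R'$ for which $e:=\deg(R'-R)$ is least, and repeat with $(\cQ',R')$ in place of $(\cQ,R)$. It suffices to bound the number of steps by some $\ell(n,d)$, since the proposition then follows by iterating~\eqref{step}.

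By (a), we have $1\leq e\leq\deg R$ and $\deg R'\leq\deg R$. Moreover,
\begin{equation}\label{near}
\deg(Q-R)\geq e\quad\text{for all }Q\in\cQ'.
\end{equation}
If $\deg Q=\deg R'$, this holds by the choice of $R'$. If not, then $\deg Q<\deg R$, and so $\deg(Q-R)=\deg R$.

Define the \textit{weight} of $(\cQ,R)$ to be $w=(w_d,\dots,w_1)$, where $w_j$ is the number of values taken by the coefficient of $z^j$ on
\[
\{Q\in\cQ:\deg(Q-R)\leq j\},
\]
a set which includes $R$. Let $w'$ be the weight of $(\cQ',R')$. For $j\geq e$, the conditions $\deg(Q-R')\leq j$ and $\deg(Q-R)\leq j$ are equivalent, so by (a) every value counted by $w'_j$ is counted by $w_j$. By~\eqref{near}, the coefficient of $z^e$ in $R$ is counted by $w_e$ but not by $w'_e$. Hence $w'<w$ in the lexicographic order, which well-orders $\N^d$.

By induction on $w$, the number of steps is bounded in terms of $w$ and $n$: the next family has at most $2n$ members, so the next weight is one of the finitely many $w'<w$ in $[2n]^d$. As $w\in[n]^d$, this bound can be taken to depend only on $n$ and $d$.
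\end{proof}

\subsection{Decomposing functions}
Deleting the large frequencies of a function makes it nearly orthogonal to most of its translates. We need this for functions of two variables, with the same frequencies deleted for every $y$.

\begin{proposition}\label{dec}
Let $F:\F_q^2\to\C$ be $1$-bounded, with $|\widehat{F^\circ}(\psi)|\leq\ve$ for all $\psi$, and let $0<\eta\leq1$. Then there is a function $H=\sum_{t\in\F_q}\lambda_tT_tF$, with $\lambda_t\in\C$, such that
\[
\sum_t|\lambda_t|\leq\frac3\eta,\qquad\max_x|F^\circ(x)-\E_yH(x,y)|\leq\frac\ve\eta,\qquad\E_h\big|\E(H\,\overline{T_hH})\big|\leq\eta^{1/2}.
\]
\end{proposition}
\begin{proof}
Put $\sigma(\psi):=\E_y|\widehat{F_y}(\psi)|^2$, so that $\sum_\psi\sigma(\psi)\leq1$ by Parseval's identity. Let $\Gamma$ consist of the trivial character and the at most $1/\eta$ characters with $\sigma(\psi)>\eta$, and set
\[
H(x,y):=F(x,y)-\sum_{\psi\in\Gamma}\widehat{F_y}(\psi)\psi(x)=F(x,y)-\sum_{\psi\in\Gamma}\E_t\overline{\psi(t)}\,T_tF(x,y).
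\]
The first bound holds because $1+|\Gamma|\leq3/\eta$. The second holds because
\[
F^\circ(x)-\E_yH(x,y)=\sum_{1\neq\psi\in\Gamma}\widehat{F^\circ}(\psi)\psi(x).
\]
Finally, $\E(H\,\overline{T_hH})=\sum_{\psi\notin\Gamma}\sigma(\psi)\overline{\psi(h)}$. The mean square of this over $h$ is $\sum_{\psi\notin\Gamma}\sigma(\psi)^2\leq\eta$, which gives the third bound.
\end{proof}

\section{Proof of Theorem~\ref{main} when $k=0$}\label{base}
Any power saving in the relevant exponential sum will do, so Weyl's classical differencing argument is enough.

\begin{lemma}\label{weyl}
If $\psi$ is a nontrivial additive character and $P\in\F_q[y]$ has degree $j\in[d]$, then $|\E_y\psi(P(y))|\leq2q^{-2^{1-j}}$.
\end{lemma}
\begin{proof}
The average vanishes when $j=1$. When $j\geq2$ and $h\neq0$, the polynomial $P(y+h)-P(y)$ has degree $j-1$. By induction,
\[
|\E_y\psi(P(y))|^2=\E_h\E_y\psi(P(y+h)-P(y))\leq q^{-1}+2q^{-2^{2-j}}\leq4q^{-2^{2-j}}.\qedhere
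\]
\end{proof}

Now fix a nontrivial $\psi$. When $k=0$ we can write $f_i(x)=\alpha_i\psi(a_ix)$ with $|\alpha_i|\leq1$ and $a_i\in\F_q$, and then
\[
\Lambda(f_0,\dots,f_m)=\E(f_0\cdots f_m)\cdot\E_y\psi\big(a_1P_1(y)+\dots+a_mP_m(y)\big).
\]
If $a_1=\dots=a_m=0$, this equals $\prod_i\E f_i$. Otherwise $\prod_i\E f_i=0$, and $\sum_ia_iP_i$ is nonconstant because the $P_i$ are independent and vanish at $0$. Lemma~\ref{weyl} therefore gives the case $k=0$, with $\gamma_0:=2^{1-d}$.

\section{The inductive step and the proof of Theorem~\ref{main}}\label{pf}
The key lemma makes no reference to $P_1,\dots,P_m$.

\begin{lemma}\label{key}
Let $\cA$ be a set of $1$-bounded functions on $\F_q^2$ such that $T_hF\,\overline{T_{h'}F}\in\cA$ whenever $F\in\cA$ and $h,h'\in\F_q$. Let $0<\ve\leq1$, and suppose that $|\widehat{F^\circ}(\psi)|\leq\ve$ for all $F\in\cA$ and all additive characters $\psi$. Then
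\[
\|F^\circ\|_{\cL}\leq16\,\ve^{10^{-s}}
\]
for all $F\in\cA$, all $s\in\N$, and all linear families $\cL$ with $|\cL|\leq s$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume the theorem for some $0\leq k\leq m$. Let $\cA$ be the set of all functions
\[
F(x,y)=\prod_{i\neq k}f_i(x+P_i(y)-P_k(y)),
\]
where every $f_i$ is $1$-bounded and those with $i>k$ are constant multiples of additive characters. These conditions survive when each $f_i$ is replaced by $f_i(\cdot+h)\overline{f_i(\cdot+h')}$, so $\cA$ has the closure property in Lemma~\ref{key}. For any $f_k:\F_q\to\C$, the substitution $x\mapsto x-P_k(y)$ gives
\begin{equation}\label{dual}
\Lambda(f_0,\dots,f_m)=\E_{x,y}f_k(x)F(x,y)=\E f_k\cdot\E F+\E(f_kF^\circ).
\end{equation}
The inductive hypothesis evaluates the left side when $f_k$ is a character. Taking $f_k=1$, and then $f_k=\overline\psi\neq1$, we find that every $F\in\cA$ satisfies
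\begin{equation}\label{chars}
\E F=\prod_{i\neq k}\E f_i+O(q^{-\gamma_k})\quad\text{and}\quad|\widehat{F^\circ}(\psi)|\ll q^{-\gamma_k}.
\end{equation}
Since also $\widehat{F^\circ}(1)=0$, Lemma~\ref{key} applies with some $\ve\ll q^{-\gamma_k}$.

The polynomials $P_i-P_k$, $0\leq i\leq m$, are distinct and form a family $\cQ$. As $F^\circ$ has mean zero,
\[
\|F^\circ\|_{L^2}^2=\E_{x,z}F^\circ(x)\overline{F(x,z)}\leq\|F^\circ\|_{\cQ}.
\]
Put $\ell:=\ell(m+1,d)$ and $s:=2^\ell(m+1)$. We apply Proposition~\ref{PET} to the $1$-bounded function $F^\circ/2$, and then Lemma~\ref{key} to the resulting linear family $\cL$. This gives
\[
\|F^\circ\|_{L^2}^{2^{\ell+1}}\ll\|F^\circ\|_{\cL}+q^{-1}\ll q^{-10^{-s}\gamma_k}.
\]
Hence $|\E(f_kF^\circ)|\ll q^{-\gamma_{k+1}}$ for every $1$-bounded $f_k$, where $\gamma_{k+1}:=2^{-\ell-1}10^{-s}\gamma_k$. Together with~\eqref{dual} and~\eqref{chars}, this is the theorem for $k+1$.
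\end{proof}

\section{Proof of Lemma~\ref{key}}\label{lemmas}
We induct on $s$. If $\cL=\{0\}$, then $\|F^\circ\|_{\cL}=|\E F^\circ|=0$, and this covers the case $s=1$. Otherwise, choose $R(z)=az$ in $\cL$ with $a\neq0$, and put $\cL':=\cL\setminus\{R\}$ and $\theta:=\ve^{10^{-s}}$. The inductive hypothesis says that
\begin{equation}\label{ih}
\|F^\circ\|_{\cL'}\leq16\theta^{10}\quad\text{for all }F\in\cA.
\end{equation}

Fix $F\in\cA$ and $1$-bounded functions $g_Q$ for $Q\in\cL\setminus\{0\}$, and set
\begin{align*}
G(x)&:=\E_z\prod_{Q\in\cL\setminus\{0\}}g_Q(x+Q(z)),\\
G_h(x)&:=\E_z\prod_{Q\in\cL'\setminus\{0\}}g_Q(x+Q(z))\overline{g_Q(x+Q(z)+b_{Q,h})}.
\end{align*}
We must show that $|\E(F^\circ G)|\leq16\theta$.

Let $H=\sum_t\lambda_tT_tF$ be given by Proposition~\ref{dec} with $\eta=\theta^4$, and put
\[
K_h:=H\,\overline{T_{-ah}H}=\sum_{t,t'}\lambda_t\overline{\lambda_{t'}}\;T_tF\,\overline{T_{t'-ah}F}.
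\]
Since $a\neq0$, the proposition gives $\E_h|\E K_h|\leq\theta^2$. Each function $T_tF\,\overline{T_{t'-ah}F}$ lies in $\cA$, so~\eqref{ih} and the triangle inequality give
\[
|\E(K_h^\circ G_h)|\leq\|K_h^\circ\|_{\cL'}\leq(3\theta^{-4})^2\cdot16\theta^{10}=144\theta^2.
\]

For each $y$, apply~\eqref{cs} to the family $\cL$ with $g_0=H_y$. Here $Q^h=Q$ for all $Q\in\cL'$ by (b), and $b_{0,h}=-ah$, so the inequality reads
\[
|\E_xH(x,y)G(x)|^2\leq\E_{h,x}K_h(x,y)G_h(x).
\]
Average this over $y$, using Cauchy--Schwarz on the left. As $G_h$ is $1$-bounded and does not depend on $y$, we obtain
\[
|\E_{x,y}H(x,y)G(x)|^2\leq\E_{h,x}\big(\E K_h+K_h^\circ(x)\big)G_h(x)\leq\theta^2+144\theta^2\leq(13\theta)^2.
\]
Finally, $\E_yH(x,y)$ differs from $F^\circ(x)$ by at most $\ve\theta^{-4}\leq\theta$ at every $x$, and $G$ is $1$-bounded. Therefore $|\E(F^\circ G)|\leq14\theta$, which completes the proof.\qed

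\begin{thebibliography}{99}

\bibitem{Be1} K. Berg, \emph{Quasi-disjointness in ergodic theory}, Trans. Amer. Math. Soc. \textbf{162} (1971), 71--87.

\bibitem{Be2} K. Berg, \emph{Quasi-disjointness, products and inverse limits}, Math. Systems Theory \textbf{6} (1972), 123--128.

\bibitem{B} V. Bergelson, \emph{Weakly mixing PET}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 337--349.

\bibitem{BB} V. Bergelson and A. Best, \emph{On the polynomial Szemer\'edi theorem in finite commutative rings}, arXiv:2303.17928.

\bibitem{BL} V. Bergelson and A. Leibman, \emph{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. \textbf{9} (1996), 725--753.

\bibitem{BC} J. Bourgain and M.-C. Chang, \emph{Nonlinear Roth type theorems in finite fields}, Israel J. Math. \textbf{221} (2017), 853--867.

\bibitem{DLS} D. Dong, X. Li, and W. Sawin, \emph{Improved estimates for polynomial Roth type theorems in finite fields}, J. Anal. Math. \textbf{141} (2020), 689--705.

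\bibitem{Fr} N. Frantzikinakis, \emph{Joint ergodicity of sequences}, arXiv:2102.09967.

\bibitem{Fu1} H. Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory \textbf{1} (1967), 1--49.

\bibitem{Fu2} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. \textbf{31} (1977), 204--256.

\bibitem{HS} D. He and X. Shao, \emph{On the multidimensional polynomial Szemer\'edi theorem}, arXiv:2611.17136.

\bibitem{K1} B. Kuca, \emph{Further bounds in the polynomial Szemer\'edi theorem over finite fields}, arXiv:1907.08446.

\bibitem{K2} B. Kuca, \emph{Multidimensional polynomial patterns over finite fields: bounds, counting estimates and Gowers norm control}, arXiv:2304.10793.

\bibitem{K3} B. Kuca, \emph{Joint ergodicity -- 40 years on}, arXiv:2603.18974.

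\bibitem{MRR} J. Moreira, F. K. Richter, and D. Robertson, \emph{Disjointness for measurably distal group actions and applications}, Ergodic Theory Dynam. Systems \textbf{43} (2023), 1952--1979.

\bibitem{P1} S. Peluse, \emph{Three-term polynomial progressions in subsets of finite fields}, Israel J. Math. \textbf{228} (2018), 379--405.

\bibitem{P2} S. Peluse, \emph{On the polynomial Szemer\'edi theorem in finite fields}, Duke Math. J. \textbf{168} (2019), 749--774.

\bibitem{P3} S. Peluse, \emph{Finite field models in arithmetic combinatorics -- twenty years on}, arXiv:2312.08100.

\bibitem{PP} S. Peluse and S. Prendiville, \emph{Quantitative bounds in the nonlinear Roth theorem}, arXiv:1903.02592.

\bibitem{Pr} S. Prendiville, \emph{Quantitative bounds in the polynomial Szemer\'edi theorem: the homogeneous case}, Discrete Anal. (2017), Paper No. 5.

\bibitem{Sz} E. Szemer\'edi, \emph{On sets of integers containing no $k$ elements in arithmetic progression}, Acta Arith. \textbf{27} (1975), 199--245.

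\end{thebibliography}

\end{document}
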